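\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\qz}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\fld}{\mathbb{F}}
\newcommand{\Fld}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title[Cocycle invariants and the Alexander module]{Cocycle invariants of
Alexander quandles and the Alexander module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K12; Secondary 57K10}
\keywords{Links, Alexander quandles, cocycle invariants, Gauss sums}

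\begin{abstract}
  Litherland conjectured that the cocycle invariant of a link
  associated to a quadratic quandle depends only on the Alexander
  module. We prove this for all links, and settle the same question for
  every 2-cocycle of every finite connected Alexander quandle $X$. To a
  cocycle with values in $\qz$ we attach an Alexander quandle $Y$ of
  order $|X|^2$, and show that the square of the invariant is, up to an
  explicit sign, the number of colorings by $Y$. The invariant itself
  is determined by the Alexander module if and only if $Y$ carries a
  non-degenerate $t$-invariant alternating form, and we then give a
  formula for it. This is always the case when $1+t$ is invertible on
  $X$. For knots, the criterion extends to all finite Alexander
  quandles.
\end{abstract}

\maketitle

\section{Connected Alexander quandles}
In \cite{L}, Litherland studied the cocycle invariants of Carter,
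Jelsovsky, Kamada, Langford and Saito \cite{CJKLS} for the quadratic
quandles $\z[t,t^{-1}]/(p,h)$, where $p$ is prime and
$h=t^2+\kappa t+1$ is irreducible modulo $p$. His main theorem expresses
the invariant of a link through the rank and nullity of a Hermitian form
defined from a diagram. He conjectured descriptions of the rank and the
radical of this form in terms of the Alexander module. He proved them
for two-bridge knots and for many torus links, including all torus
knots, and checked them by machine for $p\leq 11$ and knots of at most
16 crossings. Here we prove both conjectures (Theorem
\ref{thm:quadratic}). More generally, we find exactly which 2-cocycles
of finite connected Alexander quandles have invariants determined by the
Alexander module, and we evaluate those invariants (Theorem
\ref{thm:main}).

The closest later work that we know is by Nosaka. In \cite{N1} he
identifies invariants of this kind with twisted cup products. In
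\cite{N2} he compares these products with the Blanchfield pairing of a
knot, and shows (Theorem A.1) that $S$-equivalent knots have the same
2-cocycle invariants for every Alexander quandle. For knots, then, the
invariants are known to depend only on the Alexander module together
with its Blanchfield pairing. We shall see that, for a connected quandle
and a $\qz$-valued cocycle, the pairing contributes at most a sign, and
we shall determine when it does so.

Our conventions for quandles and their cohomology are those of \cite{L}.
Let $\Lambda=\z[t,t^{-1}]$ and $\Lambda_p=\fld_p[t,t^{-1}]$. A
$\Lambda$-module is regarded as a quandle by $x^y=tx+(1-t)y$. A finite
$\Lambda$-module is \emph{connected} if $1-t$ acts invertibly; this is
equivalent to connectedness of the quandle. Unless otherwise stated, a
form is a $\z$-bilinear form with values in $\qz$. A form $\gamma$ is
\emph{invariant} if $\gamma(tx,ty)=\gamma(x,y)$, and \emph{alternating}
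if $\gamma(x,x)=0$. We call a finite $\Lambda$-module \emph{symplectic}
if it admits a non-degenerate invariant alternating form. The dual
$X^\vee=\Hom(X,\qz)$ of a finite $\Lambda$-module is a $\Lambda$-module
with $(t\xi)(x)=\xi(t^{-1}x)$. Invariant forms $\gamma$ on $X$
correspond to $\Lambda$-homomorphisms $\gamma^\flat\colon X\to X^\vee$
by $\gamma^\flat(x)=\gamma(x,\cdot\,)$.

\begin{lemma}\label{lem:cocycle}
  Let $X$ be a finite connected $\Lambda$-module. Every invariant
  alternating form on $X$ is a quandle 2-cocycle, and every class in
  $H^2_Q(X;\qz)$ contains exactly one such form.
\end{lemma}
\begin{proof}
  If $\phi$ is such a form then, as in \cite[Lemma 1.1]{L},
  \[
    \phi(x^z,y^z)-\phi(x,y)=\phi\bigl(t(x-y),(1-t)z\bigr)
    =\phi(x^y,z)-\phi(x,z),
  \]
  which is the cocycle condition. Suppose that
  $\phi(x,y)=g(x)-g(x^y)$ for some function $g$. Taking $x=0$ gives
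  $g((1-t)y)=g(0)$, so $g$ is constant and $\phi=0$. Hence the invariant
  alternating forms inject into $H^2_Q(X;\qz)$. By a result of Clauwens
  \cite{C}, in the form given in \cite[\S4.1]{BIMNP}, $H_2^Q(X;\z)$ is
  isomorphic to the quotient of $X\wedge_\z X$ by the elements
  $x\wedge y-tx\wedge ty$. The source and target of our injection
  therefore have the same finite order.
\end{proof}

Until \S\ref{sec:disc}, $X$ will be a finite connected $\Lambda$-module
and $\phi$ an invariant alternating form on it. The \emph{double} of
$\phi$ (or of any cohomologous cocycle) is the group
$Y=X\oplus X^\vee$, made into a $\Lambda$-module by
\[
  t(x,\xi)=\bigl(tx,\;t\xi+t(1-t)\phi^\flat(x)\bigr).
\]
There is an exact sequence of $\Lambda$-modules
$0\to X^\vee\to Y\to X\to 0$, so $Y$ is connected. The action of $t$ is
the sum of the diagonal action and an operator of square zero that
commutes with it. Hence a polynomial $g\in\z[t]$ with derivative
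$\dot g$ acts by
\begin{equation}\label{eq:deriv}
  g\cdot(x,\xi)=\bigl(gx,\;g\xi+t(1-t)\dot g\,\phi^\flat(x)\bigr).
\end{equation}
Define a form $b$ on $Y$ by
\[
  b\bigl((x,\xi),(y,\zeta)\bigr)=\phi(x,y)+\xi(y)-\zeta(tx).
\]

\begin{lemma}\label{lem:b}
  The form $b$ is non-degenerate and invariant, and
  \begin{equation}\label{eq:flip}
    b(w,v)=-b(v,tw)\quad\text{for $v,w\in Y$.}
  \end{equation}
  In particular, $Y\cong Y^\vee$.
\end{lemma}
\begin{proof}
  For $v=(x,\xi)$ and $w=(y,\zeta)$ we have
  \begin{align*}
    b(v,tw)&=\phi(x,ty)+\xi(ty)-\zeta(x)-\phi\bigl((1-t)y,x\bigr)\\
    &=\phi(x,y)+\xi(ty)-\zeta(x)=-b(w,v).
  \end{align*}
  Applying this twice gives invariance. If $b(v,w)=0$ for all $w$, then
  taking $y=0$ shows that $x=0$, and it follows that $\xi=0$.
\end{proof}

By the Krull--Schmidt theorem, each indecomposable module has a
well-defined multiplicity as a summand of a finite $\Lambda$-module. The
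endomorphism ring of a finite indecomposable module is local, and its
quotient by its radical is a finite field. We call a finite connected
indecomposable module $U$ \emph{orthogonal} if $U\cong U^\vee$ but $U$
is not symplectic. The next lemma uses reduction modulo the radical, a
standard method in the theory of forms \cite{QSS}.

\begin{lemma}\label{lem:orth}
  Let $U$ be orthogonal, let $E=\End_\Lambda(U)$, and let $F$ be the
  residue field of $E$. Then $F$ has odd characteristic, and $t=-1$ in
  $F$. Further, $U$ has a non-degenerate invariant symmetric form
  $\beta_U$, whose adjoint involution $c\mapsto c^*$ on $E$ induces the
  identity on $F$.
\end{lemma}
\begin{proof}
  Let $\gamma$ be a non-degenerate invariant form on $U$. Every
  invariant form is $\gamma(cx,y)$ for a unique $c\in E$, and is
  non-degenerate iff $c$ is a unit. Let $c_0$ correspond to the form
  $\gamma(y,x)$. The alternating forms $\gamma(x,y)-\gamma(y,x)$ and
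  $\gamma(tx,y)-\gamma(ty,x)$ correspond to $1-c_0$ and $t-t^{-1}c_0$.
  Both are degenerate, so $c_0=1$ and $t^2=1$ in $F$. Since $1-t$ is a
  unit, $t=-1\neq1$ in $F$. Thus $1+c_0$ is a unit, and
  $\beta_U(x,y)=\gamma(x,y)+\gamma(y,x)$ is non-degenerate. Finally, for
  $c\in E$ the form
  $\beta_U((c-c^*)x,y)=\beta_U(cx,y)-\beta_U(cy,x)$ is alternating, so
  $c-c^*$ is not a unit.
\end{proof}

\section{Their link invariants}
Let $K$ be an oriented link, with a diagram. At a crossing $c$, write
$\omega(c)$ for the overarc, and $\rho(c)$ and $\lambda(c)$ for the
underarcs on its right and left. The crossing is positive when the lower
strand runs from right to left. The (one-variable) Alexander module
$A(K)$ is generated over $\Lambda$ by the arcs, subject to the relations
$\lambda(c)=t\rho(c)+(1-t)\omega(c)$. For a $\Lambda$-module $M$, the
colorings of the diagram by $M$ form the module
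$\rep(K,M)=\Hom_\Lambda(A(K),M)$. Put $\e(x)=\exp(2\pi\sqrt{-1}\,x)$ for
$x\in\qz$. The Boltzmann weight of $f\in\rep(K,X)$ and the cocycle
invariant of $K$ are
\[
  B(f)=\sum_c\sign(c)\,\phi\bigl(f\rho(c),f\omega(c)\bigr)
  \quad\text{and}\quad
  \Phi_\phi(K)=\sum_{f\in\rep(K,X)}\e\bigl(B(f)\bigr).
\]
Cohomologous cocycles have the same invariant \cite{CJKLS}, so by Lemma
\ref{lem:cocycle} our assumption on $\phi$ loses nothing. Nor does the
choice of coefficients. If $\psi$ is a cocycle with values in any
abelian group $C$, its state sum in $\z[C]$ determines, and is
determined by, the numbers $\Phi_{\chi\circ\psi}(K)$ for
$\chi\in\Hom(C,\qz)$.

We write $\ell_R$ for the length of a module over a ring $R$.

\begin{theorem}\label{thm:main}
  Let $X$ be a finite connected Alexander quandle, $\phi$ a 2-cocycle on
  $X$ with values in $\qz$, and $Y$ its double. For a link $K$, let
  $N(K)=|\rep(K,Y)|$, and let $N'(K)$ be the largest odd divisor of
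  $N(K)$.
  \begin{enumerate}
    \item For every link $K$,
      \[
        \Phi_\phi(K)^2=(-1)^{(N'(K)-1)/2}N(K).
      \]
      Thus $\Phi_\phi(K)$ is non-zero, and is determined up to sign by
      $A(K)$.
    \item The following are equivalent:
      \begin{itemize}
        \item[(a)] links with isomorphic Alexander modules have the same
          $\Phi_\phi$;
        \item[(b)] knots with isomorphic Alexander modules have the same
          $\Phi_\phi$;
        \item[(c)] every orthogonal module has even multiplicity in $Y$;
        \item[(d)] $Y$ is symplectic.
      \end{itemize}
    \item If $Y$ is symplectic, there is a commutative subring $R$ of
      $\End_\Lambda(Y)$ such that, for every link $K$,
      \[
        \Phi_\phi(K)=(-1)^{\ell_R(\rep(K,Y))}\sqrt{N(K)}.
      \]
      If $1+t$ is invertible on $X$, then $Y$ is symplectic and the
      formula holds with $\ell_\Lambda$ in place of $\ell_R$.
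  \end{enumerate}
\end{theorem}

The ring $R$ is given explicitly in the proof. We begin by computing $B$
from a Seifert surface. The weight of a crossing of two bands also
appears in \cite[\S2.1]{N2}, and Moskovich \cite{M} encodes metabelian
colorings of knots by vectors in a similar way. By a Seifert matrix of
$K$ we mean a matrix $V$ with $V_{ij}=\lk(\gamma_i^+,\gamma_j)$, where
$\gamma_1,\ldots,\gamma_n$ is a basis for the first homology of a
connected Seifert surface and $\gamma_i^+$ is the positive push-off. For
a $\Lambda$-module $M$, set
\[
  Z(M)=\{\,d\in M^n\mid (V-tV^\top)d=0\,\}.
\]

\begin{lemma}\label{lem:seifert}
  There is an isomorphism $\rep(K,M)\cong M\oplus Z(M)$, natural in the
  $\Lambda$-module $M$. Hence $A(K)$ is the direct sum of $\Lambda$ and
  the module whose relations are the rows of $V-tV^\top$. If
  $f\in\rep(K,X)$ corresponds to $(x_0,d)$, then
  \[
    B(f)=\sum_{i,j}V_{ij}\,\phi(d_i,d_j).
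  \]
\end{lemma}
\begin{proof}
  The statement is unaffected by a change of basis. We may therefore
  take the surface to be a disc in the plane of projection with $n$
  bands attached, where the bands cross one another away from the disc
  and the positive side always faces upward. (Full twists are replaced
  by curls.) The curve $\gamma_i$ consists of the core of band $i$,
  oriented from an initial foot to a terminal foot, and a chord of the
  disc running back. We use the diagram formed by the boundary, which
  has the surface on its left. Thus the right edge of a band is oriented
  with the core, and the left edge against it.

  Take a coloring. Suppose that a strand passes under a band whose right
  and left edges there have colors $r$ and $l$, and put $\delta=r-l$.
  Let the strand have color $x$ on the right of the band and $x'$ on the
  left. The arc beneath the band has color $x^r=(x')^l$, so
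  \[
    x'=x+(t^{-1}-1)\delta.
  \]
  When $M=X$ and the strand runs from right to left, the two crossings
  contribute
  \[
    \phi(x,r)-\phi(x',l)=\phi(x,\delta)-\phi\bigl((t^{-1}-1)\delta,l\bigr)
  \]
  to $B$. For the other direction they contribute the negative of this.

  When one band passes under another, its two edges change color by the
  same amount. So the color of the right edge of band $i$ minus that of
  its left edge is a constant $d_i$. Suppose that the core of band $j$
  passes under that of band $i$ at a crossing of sign $\epsilon$. In the
  direction of the core, the colors of band $j$ change by
  $\epsilon(t^{-1}-1)d_i$, and the four crossings together contribute
  $\epsilon\phi(d_j,d_i)$ to $B$. For fixed $j$ and $i$, the signs
  $\epsilon$ add up to $V_{ji}$. This gives the formula for $B$, and
  shows that the total change of color along band $j$ is
  \begin{equation}\label{eq:band}
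    (t^{-1}-1)\sum_iV_{ji}d_i.
  \end{equation}

  As we go counterclockwise round the disc, the color of the boundary
  arcs jumps by $-d_i$ at the initial foot of band $i$, and by $d_i$ at
  its terminal foot. Let $\epsilon_{ij}$ be $1$ if chord $i$ crosses
  chord $j$ from right to left, $-1$ if it crosses from left to right,
  and $0$ otherwise. Computing $\lk(\gamma_j^+,\gamma_i)$ from the
  crossings where $\gamma_i$ is underneath gives
  $V_{ji}=V_{ij}+\epsilon_{ij}$. The right edge of band $j$ joins the
  arc just before its initial foot to the arc just after its terminal
  foot. The feet of other bands between these arcs are those on the left
  of chord $j$, so the color changes from the first arc to the second by
  \begin{equation}\label{eq:disc}
    -\sum_i\epsilon_{ij}d_i=\sum_i(V_{ij}-V_{ji})d_i.
  \end{equation}
  Equality of \eqref{eq:band} and \eqref{eq:disc} for all $j$ says that
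  $(V-tV^\top)d=0$. Conversely, given $d\in Z(M)$ and the color $x_0$ of
  one chosen boundary arc of the disc, these rules define a unique
  coloring. The correspondence is linear and natural in $M$, and the
  description of $A(K)$ follows by Yoneda's lemma.
\end{proof}

Next we write $\Phi_\phi(K)$ as a Gauss sum over $Y^n$. (Gauss sums
built from Seifert matrices also occur in the work of Goldschmidt and
Jones \cite{GJ}.) Let $s=(1-t)^{-1}$, acting on $Y$. By
\eqref{eq:flip}, the symmetric form
\[
  \beta(v,w)=b(v,w)+b(w,v)=b\bigl(v,(1-t)w\bigr)
\]
is non-degenerate, and $b(v,w)=\beta(v,sw)$. Let $r\mapsto r^*$ be the
adjoint involution of $\beta$ on $\End_\Lambda(Y)$. Then
$b(rv,w)=b(v,r^*w)$, $t^*=t^{-1}$ and $s+s^*=1$. For $y,y'\in Y^n$, set
\[
  Q(y)=\sum_{i,j}V_{ij}\,b(y_i,y_j)\quad\text{and}\quad
  P(y,y')=Q(y+y')-Q(y)-Q(y').
\]
It follows that $P(ry,y')=P(y,r^*y')$ and $Q(y)=P(y,sy)$. Also, by
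\eqref{eq:flip},
\[
  P(y,y')=\sum_i b\bigl(y_i,((V-tV^\top)y')_i\bigr),
\]
so the radical of $P$ is $Z(Y)$. Hence $P$ and $Q$ descend to
$W=Y^n/Z(Y)$, where $P$ is non-degenerate. If $y_i=(d_i,\xi_i)$, the
definition of $b$ gives
\begin{equation}\label{eq:Q}
  Q(y)=\sum_{i,j}V_{ij}\,\phi(d_i,d_j)
  +\sum_i\xi_i\bigl(((V-tV^\top)d)_i\bigr).
\end{equation}
Summing first over the $\xi_i$ removes all terms with $d\notin Z(X)$, so
by Lemma \ref{lem:seifert}
\begin{equation}\label{eq:gauss}
  \Phi_\phi(K)=|X|^{1-n}\sum_{y\in Y^n}\e\bigl(Q(y)\bigr).
\end{equation}
The facts about Gauss sums that we need are proved in an appendix.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $G(W)=|W|^{-1/2}\sum_{w\in W}\e(Q(w))$. We have
  $N(K)=|X|^2|Z(Y)|$ and $|W|=|X|^{2n}/|Z(Y)|$, so \eqref{eq:gauss}
  becomes
  \begin{equation}\label{eq:phase}
    \Phi_\phi(K)=G(W)\sqrt{N(K)}.
  \end{equation}
  Write $W$ as the orthogonal sum of its 2-primary part $W_2$ and its
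  odd part $W'$. On the 2-primary part of $Y$, the element $J=2s-1$ is
  invertible and satisfies $J^*=-J$. Lemma \ref{lem:unitary}, applied to
  the image of $\Lambda$ in the endomorphism ring of that part, gives
  $G(W_2)=\pm1$. By Lemma \ref{lem:odd}, $G(W')^2=(-1)^{(|W'|-1)/2}$.
  Since $N(K)|W|$ is a square, $|W'|\equiv N'(K)\pmod4$. This proves
  (1).

  Now suppose that $Y$ has a non-degenerate invariant alternating form.
  It can be written as $\beta(Jv,w)$ for an automorphism $J$ of $Y$, and
  $J^*=-J$. Let $R$ be the subring of $\End_\Lambda(Y)$ generated by $t$
  and $J$. It is commutative. Being finite, it contains $t^{-1}$,
  $J^{-1}$ and $s$, and so it is preserved by the involution. By Lemma
  \ref{lem:unitary}, $G(W)=(-1)^{\ell_R(W)}$. The same lemma, applied to
  $\beta$ on $Y$, gives
  \[
    (-1)^{\ell_R(Y)}=|X|^{-1}\sum_{v\in Y}\e\bigl(b(v,v)\bigr)
    =|X|^{-1}\sum_{x,\xi}\e\bigl(\xi((1-t)x)\bigr)=1.
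  \]
  The isomorphism $\rep(K,Y)\cong Y\oplus Z(Y)$ is $R$-linear by
  naturality, so
  \[
    \ell_R(W)+\ell_R\bigl(\rep(K,Y)\bigr)=(n+1)\ell_R(Y),
  \]
  which is even. The formula in (3) now follows from \eqref{eq:phase}.
  If $1+t$ is invertible on $X$, it is invertible on $X^\vee$ and on
  $Y$. Then the alternating form $b(w,v)-b(v,w)=-b(v,(1+t)w)$ is
  non-degenerate. It has $J=2s-1$, so $R$ is the image of $\Lambda$.
  This proves (3).

  In (2), (d) implies (a) by (3), and (a) obviously implies (b). Suppose
  that (c) holds. Since $Y\cong Y^\vee$, an indecomposable module and
  its dual have the same multiplicity in $Y$. Hence $Y$ is a direct sum
  of symplectic indecomposables and modules $U\oplus U^\vee$. The latter
  are symplectic by means of the form
  $((x,\xi),(y,\zeta))\mapsto\xi(y)-\zeta(x)$, so (d) holds. The
  remaining implication, from (b) to (c), follows from (1) and Theorem
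  \ref{thm:pairs} below.
\end{proof}

The double also describes the degeneracy of $B$. Let $\rad B$ be the
radical of the form $B(f+g)-B(f)-B(g)$ on $\rep(K,X)$.

\begin{theorem}\label{thm:radical}
  For any link $K$, $\rad B$ is the image of $\rep(K,Y)\to\rep(K,X)$.
\end{theorem}
\begin{proof}
  In $\rep(K,X)\cong X\oplus Z(X)$, the first summand lies in both
  subgroups, so we need only consider $Z(X)$. Let
  $L=(X^\vee)^n\leq Y^n$, and take orthogonal complements with respect
  to $P$. By \eqref{eq:Q}, $L^\perp$ is the inverse image of $Z(X)$, and
  $Q|L^\perp$ is the pull-back of $B$. Since $P$ has radical $Z(Y)$, we
  have $L^{\perp\perp}=L+Z(Y)\leq L^\perp$. Thus $P|L^\perp$ has radical
  $L+Z(Y)$, whose image in $Z(X)$ is that of $Z(Y)$.
\end{proof}

\section{Quadratic quandles}
We recall the notation of \cite{L}. Let $h=t^2+\kappa t+1$ be
irreducible over $\fld_p$, and let $X$ be the field
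$\Fld_p=\Lambda_p/(h)$, with non-trivial automorphism $x\mapsto\bar x$.
The cocycle is $\phi(x,y)=\mathfrak i(x\bar y-\bar xy)\in\fld_p$, where
$\bar{\mathfrak i}=-\mathfrak i\neq0$. Identifying $\fld_p$ with a
subgroup of $\qz$ makes it a non-degenerate invariant alternating form.
There is a Hermitian form $\eta$ on the $\Fld_p$-vector space
$\rep(K,\Fld_p)$ with $\eta(f,f)=B(f)$.

Decompose $A_p(K)=A(K)/pA(K)$ into free and primary cyclic
$\Lambda_p$-modules. Let $\nu_0$ be the number of free summands, $\nu_h$
the number of summands $\Lambda_p/(h^k)$ with $k\geq1$, and $\nu'_h$ the
number with $k=1$. Let $\rep'(K,\Fld_p)$ consist of the homomorphisms
$A_p(K)\to\Fld_p$ that vanish on every element killed by $h$. Finally,
let $u$ generate a cyclic group $C_p$ of order $p$, and put
$\Gamma_p=1+(p+1)\sum_{i=1}^{p-1}u^i\in\z[C_p]$. The first two
assertions below are Conjectures 2 and 1 of \cite{L}.

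\begin{theorem}\label{thm:quadratic}
  For every quadratic quandle and every link $K$, we have
  $\rad\eta=\rep'(K,\Fld_p)$ and $\rank\eta=\nu'_h$. Hence
  \[
    \sum_{f\in\rep(K,\Fld_p)}u^{B(f)}
    =\Gamma_p^{\,\nu'_h}\,p^{2(\nu_0+\nu_h-\nu'_h)}.
  \]
\end{theorem}
\begin{proof}
  Since $\phi^\flat$ is an isomorphism, $Y$ is a $\Lambda_p$-module of
  length 2 killed by $h^2$. Since $h$ is coprime to $\dot h$, equation
  \eqref{eq:deriv} shows that $hY\neq0$. Hence $Y\cong\Lambda_p/(h^2)$.

  We have $B(f+g)-B(f)-B(g)=\eta(f,g)+\overline{\eta(f,g)}$. Replacing
  $g$ by its scalar multiples shows that $\rad B=\rad\eta$. By Theorem
  \ref{thm:radical}, this consists of the homomorphisms
  $A_p(K)\to\Fld_p$ that lift to $Y$. Every homomorphism from
  $\Lambda_p$, or from $\Lambda_p/(h^k)$ with $k\geq2$, lifts. One from
  $\Lambda_p/(h)$ lifts only if it is zero, and those from the other
  primary modules are all zero. Thus $f\in\rad\eta$ iff $f$ vanishes on
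  the $\nu'_h$ summands $\Lambda_p/(h)$. In the other summands, an
  element killed by $h$ is a multiple of $h$, and every $f$ vanishes on
  it. So $\rad\eta=\rep'(K,\Fld_p)$, and this has codimension $\nu'_h$.
  By \cite[Theorem 2.1]{L}, the state sum is
  $\Gamma_p^rp^{2(\nu_0+\nu_h-r)}$ with $r=\rank\eta$, which gives the
  last assertion.
\end{proof}

\begin{remark}
  More generally, let $h$ be any irreducible self-reciprocal polynomial
  of degree $2k$ over $\fld_p$. Let $X$ be an $m$-dimensional vector
  space over $\Lambda_p/(h)$, and let $\phi^\flat$ have rank $r$ over
  this field. By \eqref{eq:deriv},
  $Y\cong(\Lambda_p/(h^2))^r\oplus(\Lambda_p/(h))^{2m-2r}$, and Theorem
  \ref{thm:main}(3) gives
  \[
    \Phi_\phi(K)=(-p^k)^{2m(\nu_0+\nu_h)-r\nu'_h}.
  \]
\end{remark}

\section{Knots with the same Alexander module}
In this section we complete the proof of Theorem \ref{thm:main}.

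\begin{theorem}\label{thm:pairs}
  Suppose that an orthogonal module $U$ has odd multiplicity $m$ in $Y$.
  Then there are knots $K$ and $K'$ with $A(K)\cong A(K')$ and
  $\Phi_\phi(K')=-\Phi_\phi(K)$.
\end{theorem}

Let $E$, $F$ and $\beta_U$ be as in Lemma \ref{lem:orth}. Write
$\tilde c$ for the image in $F$ of $c\in E$, and let $F$ have order $q$
and characteristic $p$. The kernel of $E^\times\to F^\times$ is a
$p$-group, so there is an $\alpha\in E^\times$ of order $q-1$ such that
$\tilde\alpha$ generates $F^\times$. Since $q$ is odd, $\tilde\alpha$ is
not a square. Fix a non-zero additive homomorphism
$\chi\colon F\to\qz$.

For $f\in\Hom_\Lambda(U,Y)$, define $f^\dagger\in\Hom_\Lambda(Y,U)$ by
$b(fv,w)=\beta_U(v,f^\dagger w)$. Both forms are non-degenerate and
invariant, so $f\mapsto f^\dagger$ is a bijection. For
$f,g\in\Hom_\Lambda(U,Y)$, let $\langle f,g\rangle$ be the image of
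$f^\dagger g$ in $F$. For $x\in F^\times$, set
\[
  S(x)=\sum_{f\in\Hom_\Lambda(U,Y)}\e\bigl(\chi(x\langle f,f\rangle)\bigr).
\]

\begin{lemma}\label{lem:sign}
  For $c,c'\in E$ we have
  $\langle fc,gc'\rangle=\tilde c\,\tilde c'\langle f,g\rangle$. Further,
  $S(\tilde\alpha x)=-S(x)$ for $x\in F^\times$.
\end{lemma}
\begin{proof}
  The first statement holds because $(fc)^\dagger=c^*f^\dagger$, and the
  involution is trivial on $F$. By \eqref{eq:flip},
  \[
    \beta_U(v,g^\dagger fw)=b(gv,fw)=-b(fw,tgv)=-\beta_U(w,tf^\dagger gv),
  \]
  so $g^\dagger f=-(tf^\dagger g)^*$. Since $t=-1$ in $F$, this gives
  $\langle g,f\rangle=\langle f,g\rangle$.

  Write $Y=U^m\oplus Y'$. No composite $U\to Y'\to U$ is a unit, as $U$
  is not a summand of $Y'$. Since $f^\dagger$ ranges over all of
  $\Hom_\Lambda(Y,U)$, the radical of $\langle\ ,\ \rangle$ consists of
  those $g$ whose $m$ components in $E$ are non-units. We thus obtain a
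  non-degenerate symmetric $F$-bilinear form on the quotient $F^m$.
  Diagonalizing it, we find that $S(x)$ is a constant multiple of
  \[
    \prod_{i=1}^m\sum_{z\in F}\e\bigl(\chi(xa_iz^2)\bigr)
  \]
  for some $a_i\in F^\times$. The $i^{\rm th}$ factors for $x$ and for
  $\tilde\alpha x$ add up to $2\sum_{z\in F}\e(\chi(z))=0$. Since $m$ is
  odd, the result follows.
\end{proof}

We shall realize $S(-1)$ and $S(-\tilde\alpha)$, up to a common factor,
by knots. Let the polynomial ring $\z[s]$ act on $U$ and $Y$ with $s$
acting as $(1-t)^{-1}$. Since $t=1-s^{-1}$ on these modules, the
$\z[s]$-homomorphisms $U\to Y$ are just the $\Lambda$-homomorphisms. Let
$\mathfrak a\subset\z[s]$ be the annihilator of $Y$, and let
$O=\z[a]/(a^{q-1}-1)$. We make $U$ an $O[s]$-module by letting $a$ act
as $\alpha$.

\begin{lemma}\label{lem:lattice}
  There is an $O[s]$-module $M$, free of finite rank over $\z$, such
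  that $U$ is a direct summand of the $O[s]$-module $M/\mathfrak aM$.
\end{lemma}
\begin{proof}
  Take a finite presentation of $U$ over $O[s]$ with at least as many
  relations as generators. Adding free generators, we get a square
  matrix $\Pi$ presenting $U\oplus O[s]^j$ for some $j$. Since $s$ has
  finite order on $Y$, the ideal $\mathfrak a$ contains a monic
  polynomial $g$ whose degree exceeds that of every entry of $\Pi$. Let
  $M$ be presented by $gI+\Pi$. This is a monic matrix polynomial in
  $s$, so division with remainder shows that $M$ is free of finite rank
  over $O$, and hence over $\z$. Since $g\in\mathfrak a$ and
  $\mathfrak aU=0$, we have
  $M/\mathfrak aM\cong U\oplus(O[s]/\mathfrak aO[s])^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
  All tensor products are over $\z$. The homomorphism
  $E\to\Hom(U\otimes U,\qz)$ taking $c$ to the form $\beta_U(v,cw)$ is
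  injective, so its dual is surjective. Hence there is an element
  $\sum_l v_l\otimes w_l$ of $U\otimes U$ such that
  \begin{equation}\label{eq:tensor}
    \sum_l\beta_U(v_l,cw_l)=\chi(\tilde c)\quad\text{for all $c\in E$.}
  \end{equation}
  Take $M$ as in Lemma \ref{lem:lattice}, regard $U$ as a summand of
  $M/\mathfrak aM$, and lift this element to $\tau_0\in M\otimes M$. Set
  \[
    \tau=\sum_{j=0}^{q-2}(a^j\otimes a^{-j})\tau_0
    \quad\text{and}\quad\tau'=(1\otimes a)\tau=(a\otimes1)\tau.
  \]
  Choose a $\z$-basis $e_1,\ldots,e_k$ of $M$, and define integer
  matrices $C$, $D$ and $T$ by
  \[
    se_i=\sum_jC_{ij}e_j,\qquad ae_i=\sum_jD_{ij}e_j,\qquad
    \tau=\sum_{i,j}T_{ij}\,e_i\otimes e_j.
  \]
  Then $D$ is invertible over $\z$ and commutes with $C$, and the matrix
  of $\tau'$ is $TD=D^\top T$. Let
  \[
    V=\left[\begin{matrix}T&C^\top\\ C-I&0\end{matrix}\right]
    \quad\text{and}\quad
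    V'=\left[\begin{matrix}TD&C^\top\\ C-I&0\end{matrix}\right].
  \]
  Both $V-V^\top$ and $V'-V'^\top$ have the form
  $\left[\begin{smallmatrix}*&I\\-I&0\end{smallmatrix}\right]$, and so
  have determinant 1. By Seifert's realization theorem (see
  \cite[Chapter 8]{BZ}), every integer matrix with this property is a
  Seifert matrix of a knot. Let $K$ and $K'$ be knots realizing $V$ and
  $V'$. Since $(TD)^\top=T^\top D$ and $CD=DC$, we have
  \[
    V'-tV'^\top=
    \left[\begin{matrix}I&0\\0&D^{-1}\end{matrix}\right]
    (V-tV^\top)
    \left[\begin{matrix}D&0\\0&I\end{matrix}\right].
  \]
  Hence $A(K)\cong A(K')$ by Lemma \ref{lem:seifert}.

  We compute $\Phi_\phi(K)$ from \eqref{eq:gauss}. For
  $(y,z)\in Y^k\times Y^k$, equation \eqref{eq:flip} gives
  \[
    Q(y,z)=\sum_{i,j}T_{ij}\,b(y_i,y_j)
    +\sum_ib\bigl(z_i,((C-I-tC)y)_i\bigr).
  \]
  On $Y^k$ we have $C-I-tC=(1-t)(C-sI)$. Summing over $z$ therefore
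  leaves only those $y$ with $Cy=sy$. These are the vectors with
  $y_i=f(e_i)$ for a $\z[s]$-homomorphism $f\colon M\to Y$. Regarding
  $b$ as a homomorphism on $Y\otimes Y$, we obtain
  \[
    \Phi_\phi(K)=|X|\sum_{f\in\Hom_{\z[s]}(M,Y)}
    \e\bigl(b((f\otimes f)\tau)\bigr),
  \]
  and likewise for $K'$ and $\tau'$. Each $f$ factors through
  $M/\mathfrak aM$; let $f_0$ be its restriction to $U$. By
  \eqref{eq:tensor} and Lemma \ref{lem:sign},
  \begin{align*}
    b\bigl((f\otimes f)\tau\bigr)
    &=\sum_{j=0}^{q-2}\sum_l b(f_0\alpha^jv_l,f_0\alpha^{-j}w_l)
    =\sum_{j=0}^{q-2}\chi\bigl(\langle f_0\alpha^j,f_0\alpha^{-j}\rangle\bigr)\\
    &=(q-1)\chi\bigl(\langle f_0,f_0\rangle\bigr)
    =\chi\bigl(-\langle f_0,f_0\rangle\bigr).
  \end{align*}
  In the same way,
  $b((f\otimes f)\tau')=\chi(-\tilde\alpha\langle f_0,f_0\rangle)$.
  Because $U$ is a direct summand, every element of $\Hom_\Lambda(U,Y)$
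  occurs as $f_0$ the same number $\mu$ of times. Thus
  $\Phi_\phi(K)=\mu|X|S(-1)$ and
  $\Phi_\phi(K')=\mu|X|S(-\tilde\alpha)$, and Lemma \ref{lem:sign}
  completes the proof.
\end{proof}

\section{Quandles of prime exponent}
When $pX=0$ for a prime $p$, the form $\phi$ takes values in
$\fld_p\subset\qz$, and our criterion can be read off from $\phi$
directly. Let $X_k$ be the kernel of $(1+t)^k$ on $X$.

\begin{theorem}\label{thm:prime}
  Suppose that $X$ is connected and $pX=0$. Then $\Phi_\phi$ is
  determined by the Alexander module iff, for every even $k>0$ not
  divisible by $p$, the form $\phi((1+t)^{k-1}x,y)$ on $X_k$ has even
  rank over $\fld_p$.
\end{theorem}
\begin{proof}
  If $p=2$, the condition is empty and $1+t=1-t$ is invertible, so
  Theorem \ref{thm:main}(3) applies. Let $p$ be odd. We have $pY=0$, and
  by Lemma \ref{lem:orth} an orthogonal $\Lambda_p$-module must be one
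  of the modules $U_k=\Lambda_p/((1+t)^k)$. Putting $z=(1+t)/(1-t)$
  identifies $U_k$ with $\fld_p[z]/(z^k)$, and the involution
  $x\mapsto\bar x$ with $\bar t=t^{-1}$ sends $z$ to $-z$. The
  coefficient of $z^{k-1}$ in $x\bar y$ is a non-degenerate invariant
  form, which is alternating for even $k$. For odd $k$, $U_k$ has odd
  dimension and cannot be symplectic. Hence $U_k$ is orthogonal iff $k$
  is odd.

  Let $r_k$ be the rank of the form $k\phi((1+t)^{k-1}x,y)$ on $X_k$,
  with $r_0=0$, and let $c_k$ be the dimension of the kernel of
  $(1+t)^k$ on $Y$. By \eqref{eq:deriv}, $(x,\xi)$ is in this kernel iff
  $x\in X_k$ and
  \[
    (1+t)^k\xi=-t(1-t)k(1+t)^{k-1}\phi^\flat(x).
  \]
  Now $(1+t)^kX^\vee$ is the annihilator of $X_k$, and $t(1-t)$ is
  invertible. So the equation can be solved for $\xi$ iff $x$ lies in a
  certain subspace of codimension $r_k$ in $X_k$, and it then has
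  $|X_k|$ solutions. Therefore $c_k=2\dim X_k-r_k$. The multiplicity of
  $U_k$ in $Y$ is
  \[
    2c_k-c_{k-1}-c_{k+1}\equiv r_{k-1}+r_{k+1}\pmod2.
  \]
  This is even for all odd $k$ iff $r_k$ is even for all even $k$, and
  the result follows from Theorem \ref{thm:main}(2).
\end{proof}

The condition holds whenever $X_2=X_1$. In particular, if $X$ is a
finite field on which $t$ acts as a scalar other than 0 and 1, all its
2-cocycle invariants are determined by the Alexander module. The
condition fails for $X=\Lambda_p/((1+t)^2)$ with $p$ odd and
$\phi\neq0$, since then $r_2=1$. For example, take $p=3$,
$\phi(1,t)=\frac13$, and the trefoil with
$V=\left[\begin{smallmatrix}-1&1\\0&-1\end{smallmatrix}\right]$. Then
$Z(X)$ consists of the vectors $(d,(1-t)d)$, and for $d=x+yt$ with
$x,y\in\fld_3$ the weight is $-(x-y)^2/3$. Hence
$\Phi_\phi=-27\sqrt{-3}$, while the mirror image has
$\Phi_\phi=27\sqrt{-3}$. Here $Y\cong U_1\oplus U_3$ and $N(K)=3^7$, in
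agreement with Theorem \ref{thm:main}(1).

\section{Disconnected quandles}\label{sec:disc}
Now let $X$ be any finite Alexander quandle, and $\phi$ any 2-cocycle on
it with values in $\qz$. There is a decomposition $X=X'\oplus X''$ with
$1-t$ invertible on $X'$ and nilpotent on $X''$. For $c\in X''$, the
formula $\phi_c(x,y)=\phi(x+c,y+c)$ defines a cocycle on the connected
quandle $X'$.

\begin{theorem}\label{thm:disc}
  For a knot $K$, $\Phi_\phi(K)=\sum_{c\in X''}\Phi_{\phi_c}(K)$. This
  knot invariant is determined by the Alexander module iff the double of
  every $\phi_c$ is symplectic.
\end{theorem}
\begin{proof}
  For a knot, $V-V^\top$ is invertible over $\z$, so
  $V-tV^\top=(V-V^\top)+(1-t)V^\top$ is invertible on $(X'')^n$. By
  Lemma \ref{lem:seifert}, every coloring by $X''$ is constant, which
  gives the formula. The condition is therefore sufficient, by Theorem
  \ref{thm:main}.

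  For the converse, put $\Psi_c=\Phi_{\phi_c}/|X'|$. By Lemmas
  \ref{lem:cocycle} and \ref{lem:seifert}, $\Psi_c$ is multiplicative
  under connected sum, and is 1 on the unknot. The pairs of knots
  $(K,K')$ with $A(K)\cong A(K')$ form a monoid under connected sum, and
  the functions $\Psi_c(K)$ and $\Psi_c(K')$ are characters of this
  monoid. Suppose that $\sum_c\Psi_c(K)=\sum_c\Psi_c(K')$ for all such
  pairs. Distinct characters are linearly independent, so for each $c$
  there is a $c'$ with $\Psi_c(K)=\Psi_{c'}(K')$ for all pairs. Taking
  $K=K'$ shows that $\Psi_c=\Psi_{c'}$ on knots. Thus $\phi_c$ satisfies
  condition (b) of Theorem \ref{thm:main}, and its double is symplectic.
\end{proof}

\begin{remark}
  We have no corresponding criterion for links of several components
  when $X$ is disconnected, and in that case $A(K)$ need not determine
  the invariant even up to sign. Take $X=\fld_2$ with $t=1$, and let
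  $\phi(0,1)=\frac13$, the other values being zero. The two oriented
  Hopf links have the same Alexander module, but their invariants are
  $2+2\e(\pm\frac13)$.
\end{remark}

\appendix
\section{Two Gauss sums}
Let $W$ be a finite abelian group, and let $Q\colon W\to\qz$ be a
function such that $Q(-w)=Q(w)$ and $P(v,w)=Q(v+w)-Q(v)-Q(w)$ is a
non-degenerate form. Set $G(W)=|W|^{-1/2}\sum_{w\in W}\e(Q(w))$. This is
multiplicative under orthogonal sums. If $Q$ vanishes on a subgroup $S$,
then the sum over any coset of $S$ outside $S^\perp$ is zero, and $Q$
descends to $S^\perp/S$. This group has order $|W|/|S|^2$, and $P$ is
non-degenerate on it. Hence
\begin{equation}\label{eq:reduce}
  G(W)=G(S^\perp/S).
\end{equation}
The first of the following lemmas is classical. The second extends the
evaluation of $\Gamma_p$ in \cite{L}.

\begin{lemma}\label{lem:odd}
  If $|W|$ is odd, then $G(W)^2=(-1)^{(|W|-1)/2}$.
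\end{lemma}
\begin{proof}
  The right-hand side is a multiplicative function of the odd number
  $|W|$, and we use induction on $|W|$. Let $S$ be a subgroup of prime
  order $p$. If $P$ vanishes on $S$, then $Q|S$ is additive and even,
  hence zero, and \eqref{eq:reduce} applies. Otherwise $W$ is the
  orthogonal sum of $S$ and $S^\perp$, and $G(S)$ is a normalized
  quadratic Gauss sum modulo $p$, whose square is $(-1)^{(p-1)/2}$.
\end{proof}

\begin{lemma}\label{lem:unitary}
  Let $R$ be a finite commutative ring with an involution
  $r\mapsto r^*$, containing an element $s$ with $s+s^*=1$ and a unit
  $J$ with $J^*=-J$. Suppose that $W$ is an $R$-module, that
  $P(rv,w)=P(v,r^*w)$, and that $Q(w)=P(w,sw)$. Then
  $G(W)=(-1)^{\ell_R(W)}$.
\end{lemma}
\begin{proof}
  We use induction on the length. Taking orthogonal complements is an
  order-reversing involution on the submodules of $W$. Let $S$ be a
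  simple submodule, so that $W/S^\perp$ is also simple. If
  $S\leq S^\perp$, then $Q$ vanishes on $S$ and $S^\perp/S$ has length
  $\ell_R(W)-2$, so \eqref{eq:reduce} applies.

  Otherwise $W$ is the orthogonal sum of $S$ and $S^\perp$, and it is
  enough to show that $G(S)=-1$. Since $P$ is non-degenerate on $S$, the
  annihilator $\mathfrak m$ of $S$ is preserved by the involution. If
  the involution were trivial on the field $R/\mathfrak m$, we would
  have both $2s=1$ and $2J=0$ there, which is impossible. So
  $R/\mathfrak m$ is a quadratic extension of the fixed field $F_0$. Let
  $w$ generate $S$, and define an additive map $\psi\colon F_0\to\qz$ by
  $\psi(x)=P(w,sxw)$. Then $Q(rw)=\psi(rr^*)$ for $r\in R/\mathfrak m$,
  and $\psi\neq0$ because $P$ does not vanish on $S$. If $q=|F_0|$, the
  norm $rr^*$ takes each value in $F_0^\times$ exactly $q+1$ times.
  Hence $qG(S)=1-(q+1)=-q$, as required.
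\end{proof}

\end{document}
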